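\documentclass[11pt, a4paper, reqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\aff}{aff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{zartheorem}{Zarankiewicz Bound}
\newtheorem*{estheorem}{Elekes--Szab\'o Theorem}

\begin{document}

\title{Simplices of equal volume in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Purdy conjectured in 1971 that $n$ points in $\R^{2k+2}$ span at most $(1+o(1))(n/(k+1))^{k+1}$ simplices of dimension $k$ with the same non-zero volume.
We prove this for triangles and for tetrahedra.
For every $k$ we show that $2k+2$ is the least dimension in which the order $n^{k+1}$ is reached.
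For triangles we also find the order of the second term in every dimension $d\geq 6$, and show that for even $d$ all large extremal sets lie on $d/2$ mutually orthogonal conics.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Equal areas and equal volumes}
Let $g_d^k(n)$ be the largest number of $k$-dimensional simplices of one and the same non-zero volume whose vertices belong to a set of $n$ points in $\R^d$.
The case $k=1$ is the unit distance problem.
The cases $k\geq 2$ were first considered by Erd\H{o}s and Purdy \cite{EP71}, following a question of Oppenheim.
In the plane,
\[ cn^2\log\log n\leq g_2^2(n)\leq Cn^{20/9}, \]
where the lower bound is from \cite{EP71} and the upper bound is due to Raz and Sharir \cite{RS}.
Dumitrescu, Sharir and T\'oth \cite{DST} proved that $g_3^2(n)=O(n^{17/7+\eps})$.

In high dimensions a positive proportion of all simplices can have the same volume.
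Oppenheim (see \cite{EP71}) saw this by adapting a construction of Lenz.
Distribute $n$ points evenly over $p=\lfloor d/2\rfloor$ concentric unit circles in pairwise orthogonal planes.
Points on $k+1$ different circles always span a regular simplex of edge length $\sqrt2$, so
\begin{equation}\label{lower}
g_d^k(n)\geq\binom{p}{k+1}\Bigl(\frac np\Bigr)^{k+1}-O(n^{k-1})\qquad(d\geq 2k+2).
\end{equation}
Erd\H{o}s and Purdy conjectured that this is asymptotically optimal in the first dimension where it applies:
\begin{equation}\label{conj}
g_{2k+2}^k(n)=(1+o(1))\Bigl(\frac{n}{k+1}\Bigr)^{k+1}.
\end{equation}
They also expected a saving in the exponent in lower dimensions.
For triangles this was established by Purdy \cite{Purdy}, who showed that $g_5^2(n)=O(n^{3-c})$ for some $c>0$.
We know of no earlier proof of \eqref{conj} for any $k\geq2$.

\subsection{Unit distances and regular simplices}
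Much more is known when distances are prescribed.
Erd\H{o}s \cite{Erdos60} proved that \eqref{lower} is asymptotically sharp for $k=1$.
Erd\H{o}s and Pach \cite{ErdosPach} showed that the second term has order $n^{4/3}$ when $d$ is odd.
Swanepoel \cite{Swanepoel} proved that for $d\geq4$ and large $n$ every extremal set is a Lenz configuration.
For regular $k$-simplices with $k\geq 2$ and $d\geq 2k+2$, the asymptotics were found by Clemen, Dumitrescu and Liu \cite{CDL}, who also obtained exact results for even $d$.
Clemen and Liu \cite{CL} found the order of the second term for odd $d$.

All these proofs start from the fact that two sets are orthogonal if all distances between them are equal.
The volume of a simplex determines none of its edge lengths, so this fact does not apply to our problem.
Indeed, we shall see that ellipses can take the place of circles, and that for $k\geq 3$ their planes need not be orthogonal.

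\section{New results}\label{results}
Our first result, together with \eqref{lower}, identifies for every $k$ the dimension in which $g_d^k(n)$ reaches the order $n^{k+1}$.

\begin{theorem}\label{threshold}
If $k\geq 2$ and $d\leq 2k+1$, then
\[ g_d^k(n)=O\bigl(n^{k+1-\frac{k+1}{kd+1}}\bigr). \]
\end{theorem}

The next two theorems contain the cases $k=2$ and $k=3$ of \eqref{conj}.
We do not settle \eqref{conj} for $k\geq4$.

\begin{theorem}\label{triangles}
Let $d\geq 6$ and $p=\lfloor d/2\rfloor$. Then
\[ g_d^2(n)=\binom p3\Bigl(\frac np\Bigr)^3+
\begin{cases}
\Theta(n^2) & \text{if $d=6$,}\\
(1-\frac1p)n^2+O(n^{11/6}) & \text{if $d\geq8$ is even,}\\
\Theta(n^{7/3}) & \text{if $d$ is odd.}
\end{cases} \]
\end{theorem}

\begin{theorem}\label{tetrahedra}
$g_8^3(n)=n^4/256+o(n^4)$.
\end{theorem}

For triangles in even dimensions we can describe the extremal sets.
Call a triangle \emph{standard} if its area is $\sqrt3/2$.
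By scaling, $g_d^2(n)$ is the largest number of standard triangles on $n$ points, and a set attaining this number is \emph{extremal}.

For $p\geq4$, a \emph{frame} in $\R^{2p}$ consists of unit circles $C_i\subset o+V_i$ with common centre $o$, where $V_1,\dots,V_p$ are pairwise orthogonal $2$-dimensional subspaces.
In $\R^6$ there is more freedom.
Take $o$ and $V_1,V_2,V_3$ as before, a vector $e\in V_3$, and $\rho_1,\rho_2>0$.
Put $\sigma=\rho_1+\rho_2$ and assume that $(1+\sigma\abs e^2)\rho_1\rho_2<3$.
Let $C_1$ and $C_2$ be the circles parallel to $V_1$ and $V_2$ with centres $o-\rho_1e$ and $o+\rho_2e$ and radii $\sqrt{\rho_1}$ and $\sqrt{\rho_2}$, and let $C_3$ be the ellipse
\[ \bigl\{o+w : w\in V_3,\ (1+\sigma\abs e^2)(\sigma\abs w^2+\rho_1\rho_2)-\sigma^2\ip we^2=3\bigr\}. \]
These three curves, in any order, form a \emph{frame} in $\R^6$.
An \emph{Oppenheim configuration} is a finite subset of the union of the curves of a frame.

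\begin{theorem}\label{structure}
If $d\geq6$ is even and $n$ is large enough in terms of $d$, then every extremal set of $n$ points in $\R^d$ is an Oppenheim configuration.
\end{theorem}

We obtain this by the method of \cite{Swanepoel}.
Orthogonality and graph stability locate almost all points of a nearly extremal set, and any remaining point can then be moved to a better position.
The first of these steps is the following statement.

\begin{theorem}\label{stable}
Let $p\geq3$ and $\eps>0$.
There is a $\delta>0$ such that the following holds for large $n$.
If $n$ points in $\R^{2p}$ span at least $\binom p3(n/p)^3-\delta n^3$ standard triangles, then some frame has more than $n/p-\eps n$ of the points on each of its curves.
\end{theorem}

\section{Overview of the paper}
Section~\ref{geometry} supplies the missing orthogonality.
If the vertices of a simplex move independently along arcs and the volume stays constant, then one vertex moves without changing its distances to the others (Lemma~\ref{source}).

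In Section~\ref{reduction} we pass from finite sets to arcs and prove Theorem~\ref{threshold}.
Theorem~\ref{tetrahedra} is proved in Section~\ref{sec:tetra}.

The remaining sections concern triangles.
In Section~\ref{frames} we characterise frames and count the standard triangles in Oppenheim configurations.
Theorem~\ref{stable} is proved in Section~\ref{sec:stable}, and Theorems~\ref{structure} and~\ref{triangles} in Section~\ref{extremal}.

\section{Geometric preliminaries}\label{geometry}
Let $\Delta(x_0,\dots,x_k)$ be the Gram determinant of $x_1-x_0,\dots,x_k-x_0$, that is, the square of $k!$ times the volume of the simplex.
It is a polynomial of degree at most $2$ in each point.
A triangle is standard when $\Delta=3$.

For $X\subset\R^d$ let $D(X)$ be the linear span of $X-X$, and let $L_X$ be the orthogonal projection onto $D(X)^\perp$.
Thus $L_X$ is the identity if $\abs X\leq1$.
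Two sets $X,Y$ are \emph{orthogonal} if $D(X)\perp D(Y)$.
The \emph{axis} of $X$ is the set of points that are equidistant from all points of $X$.

An \emph{arc} is the image of a non-constant real-analytic map $\R\to\R^d$.
If an arc $A$ has a non-empty axis, then $A$ lies on a sphere in $\aff A$, with centre $c$ say, and the axis is $c+D(A)^\perp$.
In that case $\dim D(A)\geq2$, and the axis is disjoint from $A$.
An arc is \emph{round} if it lies on a circle.

Let $Z$ be a finite set of points, and let $r\geq1$ with $\abs Z+r\geq2$.
Arcs $A_1,\dots,A_r$ form a \emph{system over $Z$} if $\Delta(Z,x_1,\dots,x_r)$ is a positive constant for $(x_1,\dots,x_r)\in A_1\times\dots\times A_r$.
We call $A_a$ a \emph{source} of the system if the axis of $L_Z(A_a)$ contains $L_Z(Z)$ and $L_Z(A_b)$ for all $b\neq a$.
When $Z$ is not mentioned it is empty.
A source is then simply an arc that has all the other arcs on its axis.

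\begin{lemma}\label{two}
Let $u,v\colon\R\to\R^d$ be analytic and $c>0$, and suppose that
\[ \abs{u(s)}^2\abs{v(t)}^2-\ip{u(s)}{v(t)}^2=c\quad\text{for all }s,t. \]
Then $\abs u$ or $\abs v$ is constant.
\end{lemma}

\begin{proof}
Suppose that neither $f=\abs u^2$ nor $g=\abs v^2$ is constant.
Then $f'(s)g'(t)\ip{u(s)}{v(t)}$ is non-zero on some open rectangle $I\times J$.
Use $\xi=f(s)$ as a coordinate on $I$.
For each $t\in J$,
\[ \sqrt{\xi-c/g(t)}=\pm\ip{u(s)}{v(t)}/\sqrt{g(t)} \]
is a linear combination of the $d$ coordinate functions of $u$.
Here $c/g(t)$ takes infinitely many values.
However, the functions $\sqrt{\xi-\theta}$ with distinct $\theta$ are linearly independent.
Indeed, let $\theta_0$ be the largest value occurring with a non-zero coefficient in a relation.
By analyticity the relation holds for all $\xi>\theta_0$, and exactly one of its terms has an unbounded derivative as $\xi\to\theta_0$.
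\end{proof}

\begin{lemma}\label{source}
Every system over a set $Z$ has a source.
\end{lemma}

\begin{proof}
Parametrise $A_a$ by $x_a(t_a)$ for $a=1,\dots,r$, and write the points of $Z$ as $x_j$ with $j>r$.
Let $F$ be the span of all differences $x_i-x_j$.
There is a unique decomposition
\begin{equation}\label{decomp}
x_a'=\sum_j\lambda_{aj}x_j+w_a,\qquad\sum_j\lambda_{aj}=0,\quad w_a\perp F,
\end{equation}
where $j$ runs over all the vertices.
The $\lambda_{aj}$ and $w_a$ are analytic functions of $(t_1,\dots,t_r)\in\R^r$.
If $h$ is the distance from $x_a$ to the affine hull of the other vertices, then $\partial h/\partial t_a=\lambda_{aa}h$.
Since the volume is constant, $\lambda_{aa}=0$.

We claim that
\begin{equation}\label{worth}
\ip{w_a}{w_b}=0\quad\text{for distinct }a,b\leq r.
\end{equation}
If there are only two vertices, then $\abs{x_a-x_b}^2$ is constant, and differentiation gives $x_a'=w_a$, $x_b'=w_b$ and $\ip{x_a'}{x_b'}=0$.
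Otherwise, fix the set $W$ of the remaining vertices, choose $z\in W$, and put $u=L_W(x_a-z)$ and $v=L_W(x_b-z)$.
Then $\abs u^2\abs v^2-\ip uv^2$ is a positive constant.
By Lemma~\ref{two} and symmetry we may assume that $\abs u$ is constant.
Then $\ip uv^2$, and by continuity $\ip uv$, does not depend on $t_a$.
Hence $u'$ is orthogonal to $u$, $v$ and $v'$.
As $F$ is spanned by $D(W)$, $u$ and $v$, it follows that $w_a=u'$.
Therefore $\ip{w_a}{w_b}=\ip{u'}{x_b'}=\ip{u'}{v'}=0$, which proves \eqref{worth}.

Let $c\leq r$ with $c\neq a$, and write $\partial_c=\partial/\partial t_c$.
Applying $\partial_c$ to $\ip{w_a}{x_i-x_j}=0$ and using \eqref{worth}, we find that $\partial_cw_a\perp F$.
Applying $\partial_c$ to \eqref{decomp} gives
\[ 0=\sum_j(\partial_c\lambda_{aj}+\lambda_{ac}\lambda_{cj})x_j+(\lambda_{ac}w_c+\partial_cw_a). \]
The coefficients in the sum add up to $0$, so the sum lies in $F$, while the last bracket is orthogonal to $F$.
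By affine independence of the vertices,
\begin{equation}\label{riccati}
\partial_c\lambda_{aj}=-\lambda_{ac}\lambda_{cj}\quad\text{for all }j.
\end{equation}

For $a,b\leq r$ write $a\succ b$ if $\lambda_{ab}$ is not identically zero.
This relation is irreflexive.
A product of non-zero analytic functions on $\R^r$ is non-zero, so by \eqref{riccati} it is also transitive.
Hence there is an $a$ with $\lambda_{ab}\equiv0$ for all $b\leq r$.
For this $a$ we have $x_a'-w_a\in D(Z)$, so $L_Zx_a'=w_a$.
This vector is orthogonal to $L_Z(x_a-x_j)\in F$ for every $j$.
Thus $\abs{L_Z(x_a-x_j)}$ does not depend on $t_a$, and $A_a$ is a source.
\end{proof}

\begin{lemma}\label{dimension}
Let $A_1,\dots,A_r$ be a system over $Z$ with $D(Z)\cap\sum_iD(A_i)=\{0\}$.
\textup{(}This is automatic if $\abs Z\leq1$.\textup{)}
Then the sum $\sum_iD(A_i)$ is direct, and each summand has dimension at least $2$.
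\end{lemma}

\begin{proof}
Let $A_1$ be a source, and put $L=L_Z$ and $Y=Z\cup A_2\cup\dots\cup A_r$.
Since $L$ is injective on $D(A_1)$, the set $L(A_1)$ is an arc, and its axis contains $L(Y)$.
Hence $\dim D(A_1)\geq2$ and $D(A_1)\cap D(Y)=\{0\}$.
This finishes the proof if $r=1$.

Otherwise, fix $x\in A_1$.
Then $Lx$ is not on the axis of $L(A_1)$, so $x\notin\aff Y$.
It follows that $D(Z\cup\{x\})\cap D(Y)=D(Z)$, and so $D(Z\cup\{x\})$ meets $\sum_{i\geq2}D(A_i)$ trivially.
Now apply induction to the system $A_2,\dots,A_r$ over $Z\cup\{x\}$.
\end{proof}

\begin{lemma}\label{twosources}
Every system over the empty set has at least two sources.
In particular, the arcs in a system of three arcs are pairwise orthogonal.
\end{lemma}

\begin{proof}
Let $A_1$ be a source and $x\in A_1$, and let $A_2$ be a source of the system $A_2,\dots,A_r$ over $\{x\}$.
The axis of $A_2$ contains $x$ and $A_3,\dots,A_r$.
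For $y\in A_2$ the distance $\abs{x-y}$ is the same for all choices of $x\in A_1$, so the axis contains all of $A_1$.
\end{proof}

\section{From finite sets to arcs}\label{reduction}
A \emph{quadric} is the zero set in $\R^d$ of a polynomial of degree at most $2$.
Any intersection of quadrics is an intersection of $q=\binom{d+2}2$ of them, so these intersections form a single semialgebraic family.
Analytic cell decomposition of this family (see \cite{BCR, DM}) gives a constant $T=T(d)$ such that every intersection of quadrics can be partitioned into at most $T$ \emph{cells}.
Each cell is semialgebraic, of complexity bounded in terms of $d$.
A cell of dimension $m$ is analytically diffeomorphic to $\R^m$, and some coordinate projection maps it injectively into $\R^m$.
By polynomial interpolation, any finite subset of a cell of positive dimension lies on an arc inside the cell.

Let $\widehat X$ be the intersection of all quadrics that contain $X$.
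Note that $\widehat X\subset\aff X$.

\begin{lemma}\label{box}
Suppose that $\Delta(Z,x_1,\dots,x_r)$ is a positive constant on $X_1\times\dots\times X_r$, where $\abs{X_i}>T$ for all $i$.
Then there are arcs $A_i\subset\aff X_i$ that form a system over $Z$.
\end{lemma}

\begin{proof}
As $\Delta$ has degree at most $2$ in each point, we may replace the sets $X_i$ by $\widehat X_i$ one at a time.
Each $\widehat X_i$ has a cell with more than one point, and therefore contains an arc.
\end{proof}

We use the following theorem of Tidor and Yu \cite{TY}, which sharpens results of Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ} and of Do \cite{Do}.

\begin{zartheorem}
Let $Y\subset(\R^d)^r$ be semialgebraic, and let $P_1,\dots,P_r\subset\R^d$ have at most $n$ points each.
If $Y$ contains no product of $u$-element subsets of $P_1,\dots,P_r$, then
\[ \abs{Y\cap(P_1\times\dots\times P_r)}=O\bigl(n^{r-\frac{r}{(r-1)d+1}}\bigr), \]
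with a constant that depends only on $r$, $d$, $u$ and the complexity of $Y$.
\end{zartheorem}

\begin{proof}[Proof of Theorem~\ref{threshold}]
By Lemma~\ref{dimension}, a system of $k+1$ arcs needs $2k+2$ dimensions.
By Lemma~\ref{box}, the Zarankiewicz Bound therefore applies to any positive level set of $\Delta$, with $r=k+1$ and $u=T+1$.
\end{proof}

For $d\geq2k+2$ we need to attach arcs to almost all points of a set.
The next lemma is an elementary relative of the regularity lemmas for semialgebraic hypergraphs \cite{FPS, TY}.

\begin{lemma}\label{partition}
Let $0<\eps<1/T$ and let $n$ be large.
Every set $S$ of $n$ points in $\R^d$ has a partition $X_0,X_1,\dots,X_m$ with $m\leq\eps^{-q-1}$ and $\abs{X_0}<\eps n$, together with arcs $A_1,\dots,A_m$, such that the following hold.
\begin{enumerate}
\item[(a)] For $i\geq1$, a quadric contains $X_i$ if and only if it contains $A_i$.
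\item[(b)] Let $P(x_1,\dots,x_r)$ be a polynomial of degree at most $2$ in each point, and let $i_1,\dots,i_r\geq1$.
Either $P$ vanishes on both $\prod_jX_{i_j}$ and $\prod_jA_{i_j}$, or it vanishes identically on neither and has at most $r\eps\prod_j\abs{X_{i_j}}$ zeros in $\prod_jX_{i_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a finite set $X$ \emph{uniform} if every quadric contains either all of $X$ or at most $\eps\abs X$ of its points.
If $X$ is not uniform, replace it by its intersection with an offending quadric.
This enlarges the space of polynomials of degree at most $2$ that vanish on it, so it can be done at most $q$ times.
Thus every $X$ has a uniform subset of size at least $\eps^q\abs X$.
Remove such subsets $X_1,X_2,\dots$ from $S$ until fewer than $\eps n$ points remain.
Then $\abs{X_i}\geq\eps^{q+1}n>T$.

Some cell of $\widehat X_i$ contains at least $\abs{X_i}/T>\max\{1,\eps\abs{X_i}\}$ points of $X_i$.
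Let $A_i$ be an arc in this cell through these points.
Then (a) follows from uniformity and $A_i\subset\widehat X_i$.

Applying (a) to one factor at a time shows that $P$ vanishes on both products in (b) or on neither.
Suppose that $P(a_1,\dots,a_r)\neq0$ with $a_j\in X_{i_j}$.
Then $P(x,a_2,\dots,a_r)\neq0$ for all but at most $\eps\abs{X_{i_1}}$ points $x\in X_{i_1}$.
The bound on the number of zeros follows by induction on $r$.
\end{proof}

Suppose that we are counting $k$-simplices with $\Delta=\kappa>0$.
Call a $(k+1)$-tuple of parts other than $X_0$ \emph{complete} if $\Delta=\kappa$ on its product.
Its parts are then distinct, and their arcs form a system.
Call a simplex \emph{typical} if it has one vertex in each part of a complete tuple.
By Lemma~\ref{partition},
\begin{equation}\label{typical}
\text{all but at most $(k+2)\eps n^{k+1}$ simplices with $\Delta=\kappa$ are typical.}
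\end{equation}

\section{Tetrahedra in dimension $8$}\label{sec:tetra}
Only two of the four arcs in a system need be sources.
The following lemma gives some control over the other two.

\begin{lemma}\label{lasttwo}
Let $A$ and $B$ be two sources of a system of four arcs.
The other two arcs can be named $C$ and $E$ in such a way that
\begin{enumerate}
\item[(a)] if $C$ is round, then $C$ is a source;
\item[(b)] if the axis of $E$ contains $A$ and $B$, then $E$ is a source.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in A$ and $y\in B$.
Let $\nu$ be a unit vector parallel to $y-x$, and let $L=L_{\{x,y\}}$.
The other two arcs form a system over $\{x,y\}$, and we let $C$ be a source of it.

(a) For fixed $w\in\{x,y\}\cup E$, the quantity $\abs{z-w}^2-\ip{z-w}\nu^2$ does not depend on $z\in C$.
As a trigonometric polynomial on the circle through $C$, the first term has degree at most $1$, and the second has degree $2$ unless $\nu\perp D(C)$.
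So $\nu\perp D(C)$, and $\abs{z-w}$ does not depend on $z$.
The axis of $C$ thus contains $x$, $y$ and $E$.
Since $A$ and $B$ are sources, it contains all of $A$ and $B$.

(b) Now $\nu\perp D(E)$.
For $z\in C$ and $w\in E$, both $\abs{L(z-x)}$ and $\abs{L(w-x)}$ are constant.
As the volume is constant, so is $\ip{L(z-x)}{L(w-x)}$, and hence so is $\abs{L(z-w)}$.
Therefore $\abs{z-w}^2=\abs{L(z-w)}^2+\ip{z-w}\nu^2$ does not depend on $w$.
\end{proof}

\begin{proposition}\label{four}
Let $\mathcal A$ be a finite family of at least two arcs in $\R^8$.
Suppose that any two members lie in a system consisting of four members.
Then $\abs{\mathcal A}=4$.
\end{proposition}

\begin{proof}
Call these systems \emph{blocks}.
By Lemma~\ref{dimension}, each block decomposes $\R^8$ as a direct sum of four planes.
In particular, distinct members have distinct planes $D(A)$, and all sources are round.
Write $A\Rightarrow B$ if $B$ lies on the axis of $A$, and $A\to B$ if $A\Rightarrow B$ but not $B\Rightarrow A$.

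By Lemmas~\ref{twosources} and~\ref{lasttwo}(a), a block has at most one round member that is not a source.
Hence the round members of $\mathcal A$ are pairwise orthogonal, and there are at most four of them.
Call a member \emph{universal} if it is a source of every block containing it.
A universal member is orthogonal to all other members, and so belongs to every block.

\medskip\textbf{First case: there are two universal members $A$ and $B$.}
Fix $x\in A$ and $y\in B$.
Any two other members form a system over $\{x,y\}$, so by Lemma~\ref{source} their images under $L_{\{x,y\}}$ are orthogonal.
Their planes lie in the $4$-dimensional space $(D(A)+D(B))^\perp$.
The map $L_{\{x,y\}}$ is injective on this space, because $y-x$ is not orthogonal to $D(A)$.
So there are at most two other members.

\medskip\textbf{Second case: there is at most one universal member.}
Let $\mathcal R$ be the set of non-universal members that are sources of some block.
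It is non-empty by Lemma~\ref{twosources}.
Let $E\in\mathcal R$, take a block that contains $E$ but does not have $E$ as a source, and let $A$ and $B$ be two of its sources.
By Lemma~\ref{lasttwo}, $A\to E$ or $B\to E$; say $A\to E$.
Then $A$ is not universal, since otherwise it would belong to a block of which $E$ is a source.
So $A\in\mathcal R$.
It follows that the relation $\to$ has a cycle in $\mathcal R$, necessarily of length $3$ or $4$.

Suppose that $E_1\to E_2\to E_3\to E_4\to E_1$.
These are all the round members.
Take a block that contains $E_2$ but does not have it as a source.
Since $E_3\not\Rightarrow E_2$, its sources are $E_1$ and $E_4$.
This contradicts $E_1\not\Rightarrow E_4$.

Hence there is a cycle $E_1\to E_2\to E_3\to E_1$.
No two of these arcs are sources of the same block.
So there is a fourth round member $E_0$, and the sources of every block are $E_0$ and one of $E_1,E_2,E_3$.
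Suppose that there is a fifth member $C$.
It is orthogonal to $E_0$.
With indices $1,2,3$ taken cyclically, a block containing $C$ and $E_i$ has $E_i$ or $E_{i-1}$ as a source, since $E_{i+1}\not\Rightarrow E_i$.
Thus $C$ is orthogonal to at least two of $E_1,E_2,E_3$.
Then $D(C)$ is the plane of the third, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tetrahedra}]
The lower bound is \eqref{lower}.
For the upper bound, apply Lemma~\ref{partition}.
The number of typical tetrahedra is at most $n^4$ times the maximum of $\sum\mu_a\mu_b\mu_c\mu_e$, where the sum is over the unordered complete quadruples, $\mu_i\geq0$ and $\sum_i\mu_i=1$.
We may assume that this maximum is positive.

As in Motzkin and Straus \cite{MS} and Frankl and R\"odl \cite{FR}, take a maximiser with smallest support.
Any two indices in the support lie in a complete quadruple inside the support.
Otherwise the sum would change linearly when weight is moved between them, and one of them could be dropped.
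By Proposition~\ref{four} the support has four elements, so the maximum is $4^{-4}$.
By \eqref{typical}, $g_8^3(n)\leq(4^{-4}+5\eps)n^4$ for large $n$.
\end{proof}

\section{Optimised Oppenheim configurations}\label{frames}

\subsection{Frames}
Let $u\perp v$, and let $e$ and $w$ be orthogonal to both $u$ and $v$.
Put $\rho_1=\abs u^2>0$, $\rho_2=\abs v^2\geq0$, $\sigma=\rho_1+\rho_2$ and $\tau=1+\sigma\abs e^2$.
Consider the points
\[ x=o-\rho_1e+u,\qquad y=o+\rho_2e+v,\qquad z=o+w. \]
Then $\abs{y-x}^2=\sigma\tau$, $\ip{z-x}{y-x}=\sigma\ip we+\rho_1\tau$ and $\abs{z-x}^2=\abs{w+\rho_1e}^2+\rho_1$.
Therefore
\begin{equation}\label{formula}
\Delta(x,y,z)=Q(w)+\tau\rho_1\rho_2,\qquad\text{where } Q(w)=\sigma\tau\abs w^2-\sigma^2\ip we^2.
\end{equation}
In particular, points on three different curves of a frame span a standard triangle.

The form $Q$ is positive definite.
Its level curves in an affine plane are ellipses, and they are circles exactly when $e$ is orthogonal to the plane.
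In a linear plane containing $e$, they are centred at $w=0$ and their axes are in the ratio $\sqrt\tau$.

We remark that \eqref{formula} also yields systems of four arcs in $\R^8$ that are not pairwise orthogonal.
Let $u$ and $v$ run over circles in orthogonal planes $V_1$ and $V_2$, and let $0\neq e\in(V_1+V_2)^\perp$.
Split $(V_1+V_2)^\perp$ into two planes that are orthogonal for $Q$ but not for the Euclidean form, and take a level curve of $Q$ in each.
Such systems are what prevents us from proving \eqref{conj} for all $k$ by counting cliques.

\begin{lemma}\label{classify}
Let $p\geq3$, and let $A_1,\dots,A_p$ be arcs in $\R^{2p}$ such that points on any three of them span a standard triangle.
Then there is a frame with $A_i\subset C_i$ for all $i$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{dimension} and~\ref{twosources}, the spaces $V_i=D(A_i)$ are pairwise orthogonal planes.
Consider three arcs $A_i,A_j,A_l$, of which $A_i$ and $A_j$ are sources.
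These two lie on circles, with centres $c_i,c_j$ and squared radii $\rho_i,\rho_j$.
Put $e=(c_j-c_i)/(\rho_i+\rho_j)$ and $o=c_i+\rho_ie$.
Then $e$ and the vectors $z-o$ with $z\in A_l$ are orthogonal to $V_i+V_j$, so \eqref{formula} applies.
This proves the lemma for $p=3$.

Let $p\geq4$.
If $A_l$ is round, then $e\perp V_l$.
By \eqref{formula} the $V_l$-component of $z-o$ then has constant length, while $A_i$ and $A_j$ lie in $o+V_l^\perp$.
So $A_l$ is a source as well.
Thus every round arc has all the other arcs on its axis.
Any three arcs include two round ones, so we may assume that $A_1,\dots,A_{p-1}$ are round.
Choose the origin so that their axes are $V_1^\perp,\dots,V_{p-1}^\perp$.
Then $A_p$ and $c_1,\dots,c_{p-1}$ lie in $V_p$.

Apply \eqref{formula} to $A_i,A_j,A_p$, where $i<j<p$.
If $A_p$ is not round, then $e\neq0$, and the centre $o$ of the ellipse through $A_p$ lies strictly between $c_i$ and $c_j$.
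This cannot hold for all three pairs from $c_1,c_2,c_3$.
Hence $A_p$ is round, $e=0$ for all $i,j$, and the $p$ circles are concentric.
Now $\rho_i\rho_j+\rho_j\rho_l+\rho_l\rho_i=3$ for all triples.
Comparing two triples with a common pair shows that all the $\rho_i$ are equal, and hence equal to $1$.
\end{proof}

Given a frame, we say that a point $y$ \emph{completes} the pair $\{i,j\}$ if $\Delta(y,x,z)=3$ for all $x\in C_i$ and $z\in C_j$.

\begin{lemma}\label{complete}
Suppose that $y$ completes $\{i,j\}$.
If $p=3$, then $y$ lies on the third curve of the frame.
If $p\geq4$, then $y-o$ is a unit vector orthogonal to $V_i+V_j$.
\end{lemma}

\begin{proof}
The curves $C_i,C_j$ form a system over $\{y\}$.
By Lemma~\ref{source} we may assume that $C_i$ is a circle, with centre $c_i$, whose axis contains $y$ and $C_j$.

Suppose that $C_j$ is also a circle.
Use \eqref{formula} for $x\in C_i$, the point $y$, and $z\in C_j$, with $v=0$ and with $y$ in the role of $o$.
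The vector in the role of $e$ is a positive multiple of $y-c_i$, so $y-c_i\perp V_j$.
Thus $y\in c_i+(V_i+V_j)^\perp$.
Now use \eqref{formula} again, with the first two points on $C_i$ and $C_j$ and with $y$ as the third.
This gives the assertion.

Otherwise $p=3$, and in the notation of Section~\ref{results} we have $j=3$, $e\neq0$ and, by symmetry, $i=1$.
Write $y=c'+v$ with $c'\in o+V_3$ and $v\in V_2$.
Put $\sigma'=\rho_1+\abs v^2$ and $e'=(c'-c_1)/\sigma'$.
By \eqref{formula}, $C_3$ has centre $c_1+\rho_1e'$ and squared axis ratio $1+\sigma'\abs{e'}^2$.
By definition these are $c_1+\rho_1e$ and $1+\sigma\abs e^2$.
Hence $e'=e$ and $\sigma'=\sigma$, which means that $y\in C_2$.
\end{proof}

\subsection{Counting triangles}
To deal with triangles on a single circle we use the theorem of Elekes and Szab\'o, in the real form proved by Raz, Sharir and de Zeeuw \cite{RSZ}.

\begin{estheorem}
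Let $F\in\R[x,y,z]$ be irreducible, involve all three variables, and have a $2$-dimensional real zero set.
Then either $F$ has $O(n^{11/6})$ zeros in every product of three $n$-element sets, or near every real zero outside a $1$-dimensional subvariety the equation $F=0$ is equivalent to $\varphi(x)+\psi(y)+\chi(z)=0$, where $\varphi,\psi,\chi$ are analytic with analytic inverses.
\end{estheorem}

\begin{lemma}\label{circle}
Any $n$ points on a unit circle span $O(n^{11/6})$ standard triangles.
\end{lemma}

\begin{proof}
Let the vertices have arguments $x<y<z<x+2\pi$, and put $\alpha=y-x$, $\beta=z-y$ and $\gamma=2\pi-\alpha-\beta$.
Twice the area is
\[ \Phi=\sin(y-x)+\sin(z-y)+\sin(x-z)=4\sin\tfrac\alpha2\sin\tfrac\beta2\sin\tfrac\gamma2. \]
On the triangle $\alpha,\beta,\gamma>0$ this function is strictly log-concave, tends to $0$ at the boundary, and has its maximum $3\sqrt3/2$ at the centre.
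So $\Phi=\sqrt3$ defines a closed convex analytic curve $\Gamma$, on which the gradient of $\Phi$ does not vanish.
The derivative $\Phi_y=\cos\alpha-\cos\beta$ vanishes at exactly two points of $\Gamma$, those with $\alpha=\beta$.
There $\Phi_x\neq0$, since $\Phi_x+\Phi_y+\Phi_z=0$.
By symmetry, $\Phi_x$ and $\Phi_z$ also have two zeros each on $\Gamma$.

Rotate the circle so that none of the points has argument $\pi$.
In terms of the tangents of the half-angles, $\Phi=\sqrt3$ becomes a polynomial equation that defines a smooth real surface.
This surface is covered by the irreducible factors with $2$-dimensional zero sets, and by the previous paragraph each of these involves all three variables.

If the lemma fails, then an open piece of the surface has an equation $\varphi(x)+\psi(y)+\chi(z)=0$ as in the Elekes--Szab\'o Theorem.
With $x,y$ as local coordinates, $\Phi_x/\Phi_y=\varphi'(x)/\psi'(y)$ on this piece.
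The left side is invariant under $(x,y)\mapsto(x+s,y+s)$.
Hence $\varphi''(x)/\varphi'(x)=\psi''(y)/\psi'(y)$, and both sides equal a constant $\lambda$.
Thus $\Phi_x=c\exp(-\lambda\alpha)\Phi_y$ on an open piece of $\Gamma$, for some constant $c$.
By analyticity this holds on all of $\Gamma$, which is false where $\alpha=\beta$.
\end{proof}

\begin{proposition}\label{count}
The largest number of standard triangles in an Oppenheim configuration of $n$ points in $\R^{2p}$ is $n^3/27+\Theta(n^2)$ if $p=3$, and
\[ \binom p3\Bigl(\frac np\Bigr)^3+\Bigl(1-\frac1p\Bigr)n^2+O(n^{11/6})\quad\text{if }p\geq4. \]
\end{proposition}

\begin{proof}
Let there be $n_i$ points on $C_i$.
By Maclaurin's inequality at most $\binom p3(n/p)^3$ triangles meet three curves, and nearly equal $n_i$ attain this up to $O(n)$.
For $x\in C_i$ and any $z$, the quadric $\{y:\Delta(x,y,z)=3\}$ does not contain $x$, so it meets $C_i$ in at most four points.
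Hence there are $O(n^2)$ other standard triangles.

Now let the frame consist of concentric unit circles, as it must when $p\geq4$, and take $o$ as the origin.
If $x,y\in C_i$ and $z$ is on another circle, then $\Delta(x,y,z)=4-(1+\ip xy)^2$.
This equals $3$ exactly when $x\perp y$.
There are at most $n_i$ such pairs on $C_i$, and inscribed squares give $n_i-O(1)$ of them.
These triangles therefore number at most $\sum_in_i(n-n_i)\leq(1-1/p)n^2$, and nearly equal $n_i$ again attain this up to $O(n)$.
Lemma~\ref{circle} accounts for the remaining triangles.
\end{proof}

\section{The stability theorem}\label{sec:stable}
We need two facts about a graph on $n$ vertices with no $K_{p+1}$.
If it has $m_2$ edges and $m_3$ triangles, then
\begin{equation}\label{FR}
\Bigl(m_3\big/\tbinom p3\Bigr)^{1/3}\leq\Bigl(m_2\big/\tbinom p2\Bigr)^{1/2}\leq\frac np
\end{equation}
(Fisher and Ryan \cite{FisherRyan}).
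If $m_2\geq\binom p2(n/p)^2-o(n^2)$, then its vertices can be divided into $p$ classes of size $n/p+O(1)$ with only $o(n^2)$ edges inside the classes (the Erd\H{o}s--Simonovits stability theorem \cite{Simonovits}).

\begin{proof}[Proof of Theorem~\ref{stable}]
Consider a sequence of sets $S$ with $n\to\infty$ and at least $\binom p3(n/p)^3-o(n^3)$ standard triangles.
It suffices to find frames with $n/p-o(n)$ points of $S$ on each curve.
Apply Lemma~\ref{partition} with a parameter that tends to $0$ sufficiently slowly.
By \eqref{typical}, there are at least $\binom p3(n/p)^3-o(n^3)$ typical triangles.

Join two points of $S$ if they lie in a common typical triangle.
By Lemmas~\ref{dimension} and~\ref{twosources}, the arcs of their parts are then orthogonal, and each spans at least two dimensions.
So this graph has no $K_{p+1}$.
By \eqref{FR} it has at least $\binom p2(n/p)^2-o(n^2)$ edges.
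Let $S_1,\dots,S_p$ be the classes given by the Erd\H{o}s--Simonovits theorem.
Only $o(n^3)$ typical triangles have two vertices in one class.
Hence all but $o(n^3)$ of the triples that meet three classes are typical.

Choose $y_i\in S_i$ independently and uniformly at random.
By Markov's inequality, the following hold with probability $1-o(1)$.
All triples among $y_1,\dots,y_p$ are typical, and for each $i$, all but $o(n)$ points $x\in S_i$ form a typical triangle with every pair of the $y_j$ with $j\neq i$.
Fix such a choice.
By Lemma~\ref{classify}, the arcs of the parts containing $y_1,\dots,y_p$ lie on the curves $C_1,\dots,C_p$ of a frame.
A quadric that contains an arc of an ellipse contains the whole ellipse, so each of the above points $x\in S_i$ completes every pair not containing $i$.
By Lemma~\ref{complete}, $x\in C_i$.
\end{proof}

\section{Extremal sets}\label{extremal}

\subsection{Even dimensions}
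\begin{proof}[Proof of Theorem~\ref{structure}]
Let $S\subset\R^{2p}$ be extremal, and let $\eps>0$ be small in terms of $p$.
By \eqref{lower} and Theorem~\ref{stable}, there is a frame for which each $S_i=S\cap C_i$ has more than $n/p-\eps n$ points.
Then $\abs{S_i}<n/p+p\eps n$, and fewer than $p\eps n$ points of $S$ lie off the frame.
Suppose that $y$ is such a point.

By Lemma~\ref{complete}, $y$ completes at most $\binom{p-2}2$ pairs.
Indeed, for $p=3$ it completes none.
For $p\geq4$, if the pairs it completes involved $p-1$ indices, it would lie on the remaining circle.

Suppose that $\Delta(y,\cdot,\cdot)$ is not identically $3$ on $C_i\times C_j$, as is always the case when $i=j$.
Choose $z_0\in C_j$ such that $\Delta(y,\cdot,z_0)$ is not identically $3$ on $C_i$.
For all but at most four points $x\in C_i$ we have $\Delta(y,x,z_0)\neq3$, and then $\Delta(y,x,z)=3$ has at most four solutions $z\in C_j$.
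So $S_i\times S_j$ contributes at most $8n$ standard triangles at $y$.
Altogether, $y$ lies in at most
\[ \binom{p-2}2\Bigl(\frac1p+p\eps\Bigr)^2n^2+p\eps n^2+O(n) \]
standard triangles.
A new point of $C_1$ forms at least $\binom{p-1}2(1/p-\eps)^2n^2$ standard triangles with $S_2\cup\dots\cup S_p$.
For small $\eps$ and large $n$ this is the larger number.
Moving $y$ to that point contradicts extremality.
\end{proof}

Together with Proposition~\ref{count}, this proves Theorem~\ref{triangles} for even $d$.

\subsection{Odd dimensions}
Here we follow the plan of Erd\H{o}s and Pach \cite{ErdosPach}: we divide an extremal set into $p$ classes, and use a planar incidence bound inside each class.
The classes come from the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, that a graph on $n$ vertices with no $K_{p+1}$ and with minimum degree greater than $(1-\frac3{3p-1})n$ is $p$-partite.

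\begin{proof}[Proof of Theorem~\ref{triangles} for $d=2p+1$]
For the lower bound we proceed as in \cite{ErdosPach, CDL}.
In the construction for \eqref{lower}, replace one circle by a unit $2$-sphere, and place its points so that they determine $\Omega(n^{4/3})$ pairs at distance $\sqrt2$ \cite{EHP}.
Each such pair forms a standard triangle with every point on the circles.

For the upper bound, let $S$ be extremal and apply Lemma~\ref{partition} with a small fixed $\eps$.
The constants in $O(\eps)$ below depend only on $p$.
By \eqref{lower} and \eqref{typical}, some point of some part $X_s$ lies in at least
\begin{equation}\label{degree}
\Bigl(\tbinom{p-1}2p^{-2}-O(\eps)\Bigr)n^2
\end{equation}
typical triangles.
A new point of $A_s$ forms standard triangles with the same pairs.
Any $y\in S$ could be moved to this new point, so by extremality every $y\in S$ lies in at least \eqref{degree} standard triangles.

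For a point $y$, let $P(y)$ be the set of pairs $\{i,j\}$ such that $\Delta(y,\cdot,\cdot)=3$ on $A_i\times A_j$.
By Lemma~\ref{partition}, all but $O(\eps)n^2$ of the standard triangles at $y$ come from pairs of parts in $P(y)$.
In particular, $P(y)\neq\emptyset$ for $y\in S$.
For $y\in S$ let $V(y)$ be the set $\{y':P(y')\supseteq P(y)\}$, intersected with $\aff X_i$ if $y\in X_i$ for some $i\geq1$.
This is an intersection of quadrics, and there are only $O(1)$ possibilities for it.
Fix a cell decomposition of each, and let $\Gamma(y)$ be the cell of $V(y)$ that contains $y$.
Discard the $O(1)$ points $y$ with $\Gamma(y)=\{y\}$; this loses $O(n^2)$ triangles.
For the remaining points put $D_y=D(\Gamma(y))$.

If $\{i,j\}\in P(y)$, then every arc in $\Gamma(y)$ forms a system with $A_i$ and $A_j$.
By Lemmas~\ref{dimension} and~\ref{twosources}, $\Gamma(y)$ contains no segment, and $D_y$, $D(A_i)$, $D(A_j)$ are pairwise orthogonal and of dimension at least $2$.
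Since $d<2p+2$, the graph $P(y)$ has no $K_p$.
Let $N(y)$ be the union of the parts that occur in $P(y)$.
By Tur\'an's theorem, $y$ lies in at most $\binom{p-1}2(\abs{N(y)}/(p-1))^2+O(\eps)n^2$ standard triangles.
Comparison with \eqref{degree} gives
\[ \abs{N(y)}\geq\bigl(1-1/p-O(\eps)\bigr)n. \]

Join two remaining points $x,y$ if $D_x\perp D_y$.
This graph has no $K_{p+1}$.
For $x\in X_i$ with $i\geq1$ we have $D_x\subset D(X_i)=D(A_i)$, so $y$ is joined to all remaining points of $N(y)$.
By the Andr\'asfai--Erd\H{o}s--S\'os theorem the graph is $p$-partite.
By the degree bound, each class has $n/p+O(\eps)n$ vertices, and each vertex is joined to all but $O(\eps)n$ vertices outside its class.
Given $x,y$ in one class, we can therefore choose greedily $p-1$ pairwise adjacent common neighbours.
It follows that
\begin{equation}\label{three}
\dim(D_x+D_y)\leq3\quad\text{for $x,y$ in the same class.}
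\end{equation}
As $\Gamma(y)$ lies in a $3$-flat and contains no segment, it has dimension at most $2$.

At most $\binom p3(n/p)^3$ triangles meet three classes.
To count the others, fix a vertex $z$, a class, and two cells $\Gamma,\Gamma'$, which can be done in $O(n)$ ways.
Consider the pairs $(x,y)$ in this class with $\Gamma(x)=\Gamma$, $\Gamma(y)=\Gamma'$ and $\Delta(z,x,y)=3$.
They contain no product of two sets of size $T+1$.
Otherwise Lemma~\ref{box} would give a system of two arcs over $\{z\}$, lying in $\aff\Gamma$ and $\aff\Gamma'$, and Lemma~\ref{dimension} would contradict \eqref{three}.
Project $\Gamma$ and $\Gamma'$ injectively into $\R^2$.
By the Tarski--Seidenberg theorem, the relation $\Delta(z,x,y)=3$ remains semialgebraic of bounded complexity.
The Zarankiewicz Bound for two sets in the plane shows that there are $O(n^{4/3})$ such pairs.
Hence $O(n^{7/3})$ standard triangles have two vertices in one class, and the proof is complete.
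\end{proof}

\end{document}
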